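# Classification of phase transitions and ensemble inequivalence in long range interacting systems with several conserved quantities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouchet and Barré classified the phase transitions and the situations of ensemble inequivalence of mean field systems with one conserved quantity and at most one external parameter. We treat $k$ conserved quantities and $n$ external parameters. We prove polynomial normal forms that describe together the microcanonical transitions, the convexity of the entropy and the domain of equivalence. For $k+n\le6$ they cover all points of a generic phase diagram outside a set of dimension at most $n-1$, which we describe completely when $n=1$. For every $k$, we show that inequivalence appears generically in exactly two ways, or three in the presence of a reflection symmetry. All the normal forms and onsets occur in Curie–Weiss models with pair interactions.

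## 1 Introduction

When interactions are long ranged, the energy is not additive and phase separation no longer forces the entropy to be concave. The microcanonical and canonical ensembles may then disagree. This happens in models of self-gravitating matter [2], in two-dimensional flows [3] and in spin systems [4].

Bouchet and Barré [1] listed the generic singularities of the entropy curve $S(E)$, with at most one external parameter. They found that, without symmetry, inequivalence appears either at a canonical critical point or at an azeotropic point. Some of the transitions they predicted were later found in geophysical flows [5]. Many systems, however, also conserve an angular momentum, a circulation or a magnetization. The entropy is then a hypersurface, which may be concave in some directions and convex in others. Which phase diagrams are possible, and can inequivalence appear in new ways? The extension to several constraints, and to more parameters, was left open in [1].

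Parts of the problem have been solved separately:

- Maximum functions were classified by Bryzgalova [6], and constrained ones were studied by Davydov and Zakalyukin [7].
- Bogaevsky [8] classified the one-parameter bifurcations of minimum functions in dimension at most three. His lists contain the canonical side of our onset problem for $k\le3$.
- Sedykh [9] gave normal forms for convex hulls. Convex envelopes of curves, with applications to binary mixtures, were classified in [10, 11].

To our knowledge, maximization, convexity and convexification have not been classified jointly for $k\ge2$. The main difficulty is that the Hessian of $S$ diverges at a microcanonical critical point, where spinodals may nevertheless end. We replace it by a regular symmetric matrix whose entries are truncated polynomials in the order parameter. Such matrices have finitely many congruence classes, and this makes the classification finite.

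Section 2 states the problem. Section 3 constructs the normal forms, studies the variation of one external parameter, determines the onsets of inequivalence for all $k$, and gives $N$-body examples. Section 4 treats the onsets in systems with a reflection symmetry.

## 2 Mean field statistical mechanics with several constraints

### 2.1 Microcanonical and canonical equilibrium states

For a large number of particles, equilibrium states maximize an entropy $s(m)$ under constraints $h(m)=E\in\mathbb R^k$ [3]. As in [1], we treat the values of the constraints as parameters. Precisely, we write $m=(x,E)$, where $x$ lies in a compact manifold $X$ without boundary and $E$ in a convex open set $U$. This is exact when $m$ is finite dimensional and $h$ is a proper submersion over $U$.

The entropy becomes a smooth function $\sigma(x,E,\lambda)$, where $\lambda\in\mathbb R^n$ denotes the external parameters. With $p=(E,\lambda)$, the two variational problems are

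$$S(p)=\max_x\sigma(x,p),\qquad \Phi(\beta,\lambda)=\max_{x,E}\{\sigma(x,E,\lambda)-\beta\cdot E\}.\tag{1}$$

We call the maximizers of the first problem *phases*, and those of the second *canonical states*.

We assume that $\sigma-\beta\cdot E\to-\infty$ when $E$ leaves the compact subsets of $U$, locally uniformly in $(\beta,\lambda)$. This only serves to ensure that canonical states exist, and that those at nearby parameters stay close to those at $(\beta,\lambda)$.

### 2.2 Ensemble equivalence and phase diagrams

A point $p$ is *visible* if $S(p)-\beta\cdot E=\Phi(\beta,\lambda)$ for some $\beta$. This means that $S$ touches its concave envelope at $E$, so that the ensembles are equivalent there [3]. Every phase at a visible point is a canonical state for the same $\beta=\partial_E\sigma$. Visible points form a closed set.

The *phase diagram* consists of three data in the space of $p$:

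1. the transition set, where the phase is not unique or has a degenerate Hessian;
2. off this set, the inertia of $D^2S$, that is, its numbers of positive, negative and zero eigenvalues;
3. the set of visible points.

Here and below, $D$ and $\nabla$ are derivatives in $E$ at fixed $\lambda$. We classify phase diagrams locally, up to diffeomorphisms of the space of $p$ that preserve the three data.

### 2.3 Results from singularity theory

"Generic" means belonging to a countable intersection of dense open sets for the Whitney $C^\infty$ topology. A maximum has *order* $\mu$, an odd integer, if it can be written $\text{const}-y^{\mu+1}-|w|^2$ with $y$ scalar. We use three classical theorems [12].

**(T) Multijet transversality.** Consider smooth equations in finitely many unknowns, involving the jets of $\sigma$ at distinct unknown points. Suppose that the equations are independent (have independent differentials at their solutions) when the jets are counted as additional free variables. Then, for generic $\sigma$, they are independent in the unknowns alone. In particular they have no solution if they outnumber the unknowns. Countably many systems may be treated at once, and algebraic conditions are split into smooth strata.

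**(V) Versal unfolding.** Suppose that a smooth family $f(\cdot,p)$ has a maximum of order $\mu$ for $p=p_0$. In suitable coordinates depending smoothly on $p$,

$$f=-y^{\mu+1}+\sum_{j=0}^{\mu-1}q_j(p)y^j-|w|^2 .$$

By differentiation, $\partial_pq_j(p_0)$ is the coefficient of $y^j$ in $\partial_pf$ on $w=0$.

**(D) Malgrange division.** Let $Q(y,p)$ be a polynomial of degree $\mu$ in $y$, equal to a nonzero multiple of $y^\mu$ at $p_0$. Modulo $Q$, every smooth germ in $(y,p)$ equals a polynomial of degree less than $\mu$ in $y$, with coefficients smooth in $p$.

## 3 Classification of phase transitions and of ensemble inequivalence

In this section no symmetry is assumed, and $\sigma$ is generic unless we are constructing an example.

### 3.1 Ordinary and exceptional points

A point $p$ is *exceptional* in the following three cases, and *ordinary* otherwise.

**(a) Several soft modes.** A phase has a Hessian with a kernel of dimension $l\ge2$, or $p$ is visible and a canonical state at $(\beta,\lambda)$ has this property. At a maximum, the third derivative vanishes on the kernel. This makes $\binom{l+1}2+\binom{l+2}3\ge7$ equations, so by (T) these points form a set of dimension at most $k+n-7$.

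**(b) A decoupled soft mode.** For some phase and some unit vector $v$,

$$\partial_x\sigma=0,\qquad \partial_x^2\sigma\,v=0,\qquad \partial_v^3\sigma=0,\qquad \partial_E\partial_v\sigma=0 .$$

The third equation follows from the first two and maximality. There are $2\dim X+k+1$ equations in $2\dim X+k+n-1$ unknowns, so the dimension is at most $n-2$.

**(c) Azeotropy.** The point is visible and has at least two phases. Their entropies and their multipliers $\beta$ agree. These are $k+1$ equations, so the dimension is at most $n-1$.

At a visible point, the Hessian of $\sigma-\beta\cdot E$ in $(x,E)$ is negative semidefinite. If it vanishes on a vector $(v,0)$, this vector is in its kernel, and we are in case (b). Hence *an ordinary visible point has a single, nondegenerate phase*, and $S$ is smooth near it.

Finally, $r$ maxima of equal height and of orders $\mu_1,\dots,\mu_r$ impose $\sum\mu_i-1$ equations. At an ordinary point, the relevant maxima are therefore finite in number and of finite order.

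### 3.2 The three sources of singularities

Let $p_0$ be an ordinary point. We translate $E$ so that $E_0=0$.

**Maximization.** Applying (V) to each phase gives

$$S=S_{\rm smooth}+\max_i\max_yP_i(y),\qquad P_i(y)=-y^{\mu_i+1}+\sum_{j=0}^{\mu_i-1}q_{ij}y^j,\quad q_{10}=0.\tag{2}$$

The $\sum\mu_i-1$ functions $q_{ij}(p)$ vanish at $p_0$ and determine the transition set. This is Bryzgalova's form [6].

**Convexity.** Consider one phase, of order $\mu$. Choose coordinates $x=(y,w)$ centered on it, with $\partial_w^2\sigma<0$, and put $\varphi(y,p)=\max_w\sigma$, the maximum being local. Let $H(y,p)$ be the Hessian of $\varphi$ in $(y,E)$. We define smooth symmetric matrices $B$ and $K$ as follows.

- If $\mu=1$, then $B$ is the Schur complement of $\varphi_{yy}$ in $H$, and $K=B$.
- If $\mu\ge3$, then $\varphi_{yE}\ne0$ because (b) is excluded, say $\varphi_{yE_1}\neq0$. The block of $H$ in $(y,E_1)$ has one eigenvalue of each sign. We let $B$ be its Schur complement, of size $k-1$, and $K=(1)\oplus B$.

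Suppose that $y$ is a nondegenerate maximum of $\varphi(\cdot,p)$. The Hessian of the corresponding entropy branch is the Schur complement of $\varphi_{yy}<0$ in $H$. Since inertia is additive under Schur complements, this Hessian has the inertia of $K(y,p)$. Unlike $D^2S$, the matrix $K$ stays finite at a critical point.

We now regard $B(\cdot,p_0)$ as a matrix over the ring $\mathbb R[y]/(y^\mu)$. It is congruent to

$$B^0=\mathrm{diag}(\epsilon_ay^{e_a}),\qquad \epsilon_a=\pm1,\quad 0\le e_a\le\mu,\tag{3}$$

where $y^\mu=0$. To see this, factor out the lowest power of $y$ and diagonalize its coefficient by a constant congruence. A diagonal entry of lowest order then divides all the entries, and it can be used to clear its row and column. Positive units of the ring are squares, so this entry reduces to $\pm y^e$. Induction gives (3).

The *label* of the phase is $\mu$ together with the diagonal entries of $B^0$, up to their order and to $y\to-y$.

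The congruence class of $B^0$ is an orbit of a real algebraic group, hence a submanifold. It is preserved by increasing changes of the variable $y$ that fix $0$, again because positive units are squares. Its tangent space $\{M^TB^0+B^0M\}$ consists of the symmetric matrices whose entry $(a,b)$ is divisible by $y^{\min(e_a,e_b)}$. A complement is therefore given by the symmetric matrices $\nu$ with

$$\nu_{ab}(y)=\sum_{0\le j<\min(e_a,e_b)}\nu_{abj}\,y^j.$$

This complement has dimension

$$d=\sum_{a\le b}\min(e_a,e_b).\tag{4}$$

To follow $B$ when $p$ varies, we pass to the coordinate $y$ of (2) and reduce $B$ modulo $P'(y)$, using (D). Consider the map

$$(G,\nu)\mapsto G^T(B^0+\nu)G\ \bmod P',$$

where the entries of $G$ are polynomials of degree less than $\mu$. It depends smoothly on $q$. For $q=0$ it is a submersion at every $(G,0)$ with $G$ invertible, by the choice of the complement. The implicit function theorem gives smooth $G(p)$ and $\nu(p)$, with $\nu(p_0)=0$, such that

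$$B\equiv G^T(B^0+\nu)G\pmod{P'}.$$

At a maximizer $P'$ vanishes, so this is a congruence of real matrices. If the maximum in (2) is unique, nondegenerate and reached at $(i,y)$, we obtain

$$D^2S\ \text{ has the inertia of }\ \begin{cases}B_i^0+\nu_i&\text{if }\mu_i=1,\\ (1)\oplus\big(B_i^0(y)+\nu_i(y)\big)&\text{if }\mu_i\ge3.\end{cases}\tag{5}$$

**Convexification.** If $p_0$ is invisible, so are all nearby points. Suppose that it is visible, with canonical states of orders $\mu_1,\dots,\mu_r$, the first being the phase at $p_0$. As in the theory of convex hulls [9], we apply (V) to $\sigma-\beta\cdot E$. This gives polynomials $P_i$ as in (2), whose coefficients are now functions of $(\beta,\lambda)$.

The phase at a nearby point $p$ corresponds to a critical point $y$ of $P_1$, for $\beta=\nabla S(p)$. Define monic polynomials in $\eta$ by

$$R_1(\eta)=\frac{P_1(y)-P_1(y+\eta)}{\eta^2},\qquad R_i(\eta)=P_1(y)-P_i(\eta)\quad(i\ge2).$$

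Here $R_1$ has degree $\mu_1-1$. For $i\geq 2$, $R_i$ has degree $\mu_i+1$ and no term of degree $\mu_i$. The point $p$ is visible exactly when $y$ gives the global maximum, so

$$p\text{ is visible}\iff R_i\ge0\text{ on }\mathbb R\text{ for all }i.\tag{6}$$

Computing the inertia of the Hessian of $\sigma-\beta\cdot E$ in the two systems of coordinates gives

$$D^2S\ \text{ has the inertia of }\ \mathrm{diag}(-R_1(0),-1,\dots,-1).\tag{7}$$

### 3.3 Construction of the singularities

The *symbol* of an invisible ordinary point is the unordered list of the labels of its phases. The symbol of a visible one is $(\mu_1;\mu_2,\dots,\mu_r)$, the last $r-1$ entries being unordered. Their *weights* are respectively

$$c=\sum_i(\mu_i+d_i)-1\qquad\text{and}\qquad c=\sum_i\mu_i-1.$$

The weight is the number of coefficients $(q,\nu)$ in the first case, and the number of free coefficients of the $R_i$ in the second. We now show that these coefficients are independent functions of $p$.

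**Invisible points.** Define $y_i(p)$ by $\partial_y^{\mu_i}\varphi_i=0$. The symbol persists at $p$ exactly when $c$ equations $g=(g',g'')=0$ hold:

- $g'$ consists of $\partial_y^j\varphi_i(y_i)$ for $1\le j<\mu_i$, and of the differences $\varphi_i(y_i)-\varphi_1(y_1)$;
- $g''$ consists, for each $i$, of $d_i$ local equations of the congruence class, evaluated on the Taylor polynomial of $B_i$ at $y_i$.

Perturb each $\varphi_i$ by the monomials

$$y^j\quad\text{and}\quad y^jE_aE_b\qquad(0\le j<\mu_i),\tag{8}$$

with small coefficients $\tau$, where $a$ and $b$ index the rows of $B_i$. At $p_0$, the first monomials move $g'$ arbitrarily. The second leave $g'$ fixed and move $B_i \bmod y^{\mu_i}$ arbitrarily. By (T), $g$ is therefore a submersion in $p$.

Now carry out section 3.2 with the parameters $(p,\tau)$. By (V), the first monomials move $q$ arbitrarily, to first order. The second leave $q$ fixed and move $\nu$ arbitrarily. Thus both $g$ and $(q,\nu)$ are submersions in $(p,\tau)$.

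They also have the same zero set. Indeed, $g'=0$ says that the $P_i$ have critical points of orders $\mu_i$ at equal heights, which means $q=0$. Given this, $g''=0$ says that each $B_i^0+\nu_i$ lies in the class of $B_i^0$. For small $\nu_i$ in a complement of the tangent space, this means $\nu_i=0$.

The differentials of $g$ and $(q,\nu)$ at $(p_0,0)$ thus differ by an invertible matrix. Restricting to $\tau=0$, we conclude that $(q,\nu)$ is a submersion in $p$.

**Visible points.** The same argument applies to $\sigma-\beta\cdot E$, with the equations $g'$ alone. It shows that the $q_{ij}$ are part of a coordinate system $(q,z)$ on the space of $(\beta,\lambda)$.

Because the phase is nondegenerate, $p$ parametrizes the manifold of critical points of $\sigma-\beta\cdot E$ near the first state. If $\mu_1=1$, this manifold is also parametrized by $(q,z)$. If $\mu_1\ge3$, the equation $P_1'(y)=0$ determines $q_{11}$, and $y$ replaces $q_{11}$ as a coordinate. In both cases, the passage to $z$ and the coefficients of the $R_i$ is triangular, with nonzero constant diagonal.

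We have proved the first part of the following theorem. The converse is proved in Appendix B.

> **Theorem 1.** For generic $\sigma$, every ordinary point has a symbol of weight $c\le k+n$. Near it, the phase diagram is diffeomorphic to the product of $\mathbb R^{k+n-c}$ with a model that depends only on the symbol. The model is (2) and (5), with coordinates $(q,\nu)$, at an invisible point. It is (6) and (7), with the coefficients of the $R_i$ as coordinates, at a visible point.
>
> Conversely, every symbol of weight $c\le k+n$ occurs, and persists under small perturbations.

For $n=0$ and $k\le6$ there are no exceptional points, so this finite list is exhaustive. At $k+n=7$, case (a) brings in quartic maxima in two variables, which carry a continuous invariant [8, 12].

The table lists the symbols of weight at most three. The numbers count the choices of signs in (3).

| $c$ | Invisible symbols | Number | Visible symbols |
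|---|---|---|---|
| 0 | one phase | $k+1$ | $(1)$ |
| 1 | first order transition | $\binom{k+2}2$ | $(1;1)$ |
| | spinodal | $k$ | |
| 2 | triple point | $\binom{k+3}3$ | $(1;1,1)$ |
| | first order, one phase on its spinodal | $k(k+1)$ | $(3)$ |
| | critical point | $k$ | |
| 3 | quadruple point | $\binom{k+4}4$ | $(1;1,1,1)$ |
| | triple point, one phase on its spinodal | $k\binom{k+2}2$ | $(3;1)$ |
| | first order, both phases on their spinodals | $\binom{k+1}2$ | $(1;3)$ |
| | critical end point | $k(k+1)$ | |
| | conical spinodal | $k-1$ | |
| | critical point on a spinodal | $k-1$ | |

For $k=1$ and $c\le2$ these are the points found in [1], where their orderings along the energy axis are also distinguished. For $k=2$ there are 4, 9, 20 and 41 symbols of weights 0, 1, 2 and 3.

The last two rows have no analogue with a single constraint. For $k=2$, the conical spinodal is the cone $\nu_{11}\nu_{22}=\nu_{12}^2$. At a critical point on a spinodal, $D^2S$ has the inertia of $\mathrm{diag}(1,y+\nu)$, where $y$ maximizes $-y^4+q_2y^2+q_1y$.

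### 3.4 Varying an external parameter: codimension 1 singularities

We now take $n=1$ and ask how the diagram at fixed $\lambda$ can change.

**Tangencies.** The ordinary points with a given symbol form a submanifold, which we call a stratum. Where $\lambda$ is not critical on the stratum, it can serve as one of the free coordinates $z$ of Theorem 1, and the diagram does not change.

Appendix A shows that the critical points of $\lambda$ on the strata are nondegenerate. Let $u$ denote the coordinates of the model. The Morse lemma with parameters changes only $z$, so it preserves the model, and it gives

$$\lambda=\lambda_0+\ell(u)+\sum_j\pm z_j^2,\qquad \ell(0)=0,\quad d\ell(0)\ne0.\tag{9}$$

For $k=1$ these tangencies are the convexity changes and the invisible azeotropies of [1].

**Azeotropic points.** Case (b) does not occur for $n=1$, so the two phases define smooth branches $S_1$ and $S_2$. The $k+1$ equations $S_1=S_2$, $\nabla S_1=\nabla S_2$ use up all the unknowns. By (T), there is no third canonical state, and the matrices $A_i=-D^2S_i(p_0)$ are invertible, hence positive definite.

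The Jacobian of these equations is also invertible. Hence $\Delta=A_2-A_1$ is invertible, and $t=(S_2-S_1)(0,\lambda)$ can replace $\lambda$.

Let $\Phi_i$ be the local maximum of $S_i-\beta\cdot E$, and put $\delta=\beta-\beta_0$. Then

$$\Phi_2-\Phi_1=t-\tfrac12\,\delta\cdot(A_1^{-1}-A_2^{-1})\delta+O(|\delta|^3+|t||\delta|+t^2).$$

Branch $i$ gives a canonical state exactly when $\Phi_i$ is the larger of the two at $\beta=\nabla S_i$, where $\delta=-A_iE+O(|E|^2+|t|)$. By the implicit function theorem, the transition set is a graph $t=t_0(E)$, and the invisible set is $t_1(E)<t<t_2(E)$. Up to $O(|E|^3)$,

$$2t_0=E\cdot\Delta E,\qquad 2t_1=E\cdot(\Delta-\Delta A_2^{-1}\Delta)E,\qquad 2t_2=E\cdot(\Delta+\Delta A_1^{-1}\Delta)E.\tag{10}$$

The last two matrices equal $A_i(A_1^{-1}-A_2^{-1})A_i$ for $i=1,2$. Diagonalizing $A_1$ and $A_2$ simultaneously shows that all three matrices have the inertia of $\Delta$. We summarize as follows.

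> **Theorem 2.** For $k\le5$, a generic phase diagram depending on one external parameter changes locally only at:
>
> 1. ordinary points of weight $k+1$;
> 2. tangencies (9) of a stratum of weight between $1$ and $k$;
> 3. azeotropic points (10).

### 3.5 The onset of ensemble inequivalence

We call $p_0$ an *onset* if it is a limit of invisible points, and if all the invisible points near it lie strictly on one side of $\lambda=\lambda_0$. For large $k$ the canonical states may have several soft modes, and Theorem 2 no longer applies. The onsets can nevertheless be found in every dimension.

> **Theorem 3.** Let $n=1$, let $k$ be arbitrary and let $\sigma$ be generic. Every onset is of one of the following two kinds, where $t$ is a suitably oriented local coordinate on the $\lambda$ axis, vanishing at $\lambda_0$.
>
> 1. *Critical onset.* The symbol is $(3)$ and $S$ is smooth. For small $t>0$, the invisible set is a ball of diameter of order $\sqrt t$. It contains a smaller ball in which $D^2S$ has exactly one positive eigenvalue. The ratio of their volumes tends to $1/\sqrt3$, whatever $k$.
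> 2. *Azeotropic onset.* The diagram is (10), with $\Delta$ definite. For small $t>0$, the invisible set is a spherical shell of radius of order $\sqrt t$. It contains a sphere of microcanonical first order transitions, off which $D^2S$ is negative definite.

The ratio $1/\sqrt3$ is familiar from Landau theory when $k=1$.

*Proof.* All points near $p_0$ with $\lambda=\lambda_0$ are visible.

Suppose first that $p_0$ is azeotropic. By (10), $t_1<t_0<t_2$ for small $E\ne0$. If $\Delta$ is indefinite, $t_0$ has zeros $E\neq0$ arbitrarily close to $0$. These are invisible at $t=0$, a contradiction. If $\Delta$ is definite, we may assume $\Delta>0$ by exchanging the branches, and (10) gives the shell.

Otherwise, by section 3.1, there is a single nondegenerate phase and $S$ is smooth near $p_0$. Adding a function of $p$ to $\sigma$ adds it to $S$, so (T) applies to the jets of $S$. Take the $2k$ unknowns $(E,\lambda,v)$, with $|v|=1$. We obtain two generic properties:

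- The $2k+1$ equations $D^jS[v,\dots,v]=0$, $2\le j\le2k+2$, have no solution. Hence $S$ is affine on no segment near $p_0$.
- The Jacobian of the $2k$ equations

$$D^2S\,v=0,\qquad D^3S[v,v,\cdot]=0\tag{11}$$

  is invertible at each of their solutions.

*There is no distant competitor.* Suppose that $S-\beta_0\cdot E$ has a second global maximizer $E_*\neq0$. On the segment $[0,E_*]$, the function $S$ lies on or below its chord. At a visible point it equals its concave envelope, which lies on or above the chord. So $S$ is affine on the segment near $0$, which is excluded.

Thus $0$ is the only maximizer, and for nearby $(\beta,\lambda)$ all the maximizers are close to $0$.

*There is exactly one soft direction.* If $D^2S(p_0)$ were negative definite, $S$ would be strictly concave nearby. By the previous step, all nearby points would then be visible. Hence $D^2S(p_0)$ has a unit kernel vector $v$.

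The function $\psi(E,v,\lambda)=D^2S[v,v]$ is nonpositive for $\lambda=\lambda_0$ and $E$ small, and it vanishes at $(0,v)$. This point is therefore a maximum, and (11) holds.

System (11) is equivalent to $\psi=\partial_v\psi=\partial_E\psi=0$. Its Jacobian being invertible, $\partial_\lambda\psi\ne0$ and the maximum in $(E,v)$ is nondegenerate. In particular the maximum is isolated, so the kernel is a line.

The largest eigenvalue $\kappa=\max_v\psi$ of $D^2S$ is thus smooth. It has a nondegenerate maximum in $E$, and $\partial_\lambda\kappa\ne0$. Also $D^4S[v,v,v,v]<0$, which together with (11) shows that the canonical state has order 3.

*Shape of the invisible set.* Apply (V) to $S-\beta\cdot E$, with $P=-y^4+q_2y^2+q_1y$. Regard $y$ and $q_2$ as functions of $p$ through $\beta=\nabla S$. Then $R_1=\eta^2+4y\eta+6y^2-q_2$, and (6) and (7) give

$$p\text{ is invisible}\iff q_2>2y^2,\qquad \kappa>0\iff q_2>6y^2.$$

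Comparing the determinants of the Hessians shows that $q_2-6y^2$ is a smooth positive multiple of $\kappa$. Hence, at $p_0$, we have $\nabla q_2=0$ and $\partial_\lambda q_2\neq0$, and $D^2q_2-12\,\nabla y\otimes\nabla y$ is negative definite.

Write $q_2=\tilde q(\nabla S,\lambda)$. The equation $\nabla q_2=0$ reads $D^2S\,\partial_\beta\tilde q=0$, so $\partial_\beta\tilde q=\alpha v$ for some real $\alpha$. By (11),

$$D^2q_2[v,\cdot]=\partial_\beta^2\tilde q\,[D^2S\,v,\,D^2S\,\cdot\,]+\alpha D^3S[v,v,\cdot]=0.$$

It follows that $\nabla y\cdot v\ne0$, and that $D^2q_2$ is negative semidefinite with kernel $\mathbb Rv$. We can therefore choose linear coordinates $E=(a,b)\in\mathbb R\times\mathbb R^{k-1}$, and $t$ proportional to $\lambda-\lambda_0$, such that

$$y=a+O(|E|^2+|t|),\qquad q_2=t-|b|^2+O(|E|^3+|t||E|+t^2).$$

By the Morse lemma, the two sets are balls, asymptotic to the ellipsoids $2a^2+|b|^2<t$ and $6a^2+|b|^2<t$. The ratio of the volumes of these ellipsoids is $1/\sqrt3$. ∎

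Both kinds of onset occur with $X$ a circle. A critical onset is given by

$$\sigma=\cos x-\tfrac12|b|^2+\tfrac12(\lambda-|b|^2)a^2-\tfrac1{12}a^4.$$

An azeotropic point with any prescribed $A_1$ and $A_2$ is given by

$$\sigma=-\tfrac12(E\cdot A_1E)\cos^2\tfrac x2+\big(\lambda-\tfrac12E\cdot A_2E\big)\sin^2\tfrac x2-\sin^2x.$$

### 3.6 Examples in physical systems

So far $\sigma$ was an arbitrary function, and one may ask whether pair interactions forbid some of these singularities. Consider $N$ spins $\omega_i\in\mathbb R^{k+1}$, with a single-spin probability density $\rho_\lambda$ and the Curie–Weiss Hamiltonian

$$H_N=-\frac1{2N}\sum_{i,j}\omega_i\cdot\omega_j .\tag{12}$$

We fix the energy and $k-1$ components of the magnetization $m=N^{-1}\sum\omega_i$, so that

$$E=\big(-\tfrac12|m|^2,\,m_3,\dots,m_{k+1}\big).$$

The use of the single-spin law to produce degenerate canonical states goes back to Ellis and Newman [13].

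> **Theorem 4.** Every symbol of weight at most $k+n$ occurs in the model (12), with the normal form of Theorem 1, for a suitable smooth positive $\rho_\lambda$. For $n=1$, so do azeotropic points with any inertia of $\Delta$, and both onsets of Theorem 3.

*Proof.* By Cramér's theorem and the contraction principle [14], the model is described by (1), with the entropy

$$s(m)=\min_\xi\Big\{\log\int e^{\xi\cdot\omega}\rho_\lambda(\omega)\,d\omega-\xi\cdot m\Big\}.$$

Away from $m_1=m_2=0$ we have $m=(x,E)$, where $x$ is the polar angle of $(m_1,m_2)$ and $U=\{2E_1+E_2^2+\dots+E_k^2<0\}$. This set contains arbitrarily large balls.

*The target function.* Take an example $\sigma$ on the circle, from section 3.5 or Appendix B. If its point $p_0$ is visible, subtract an affine function of $E$, so that $\sigma\le0$ at $\lambda_0$ with equality only at the canonical states. If $p_0$ is invisible, select for each phase a state that beats it in the canonical problem at its own multiplier $\beta$.

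Translate $E$ so that all the states involved lie over $U$. Let $0\le\chi(E)\le1$ be smooth, compactly supported in $U$, and equal to 1 near these states. Put

$$u=\chi\sigma-(1-\chi)\big(1+\tfrac12|m|^2\big).$$

Then $u$ has the same singularity as $\sigma$.

The singularity survives any perturbation of $u$ that is uniformly small together with sufficiently many derivatives. Indeed, its defining equations are independent, so they keep a nearby solution. The perturbed maxima remain the only ones in fixed neighborhoods, because there the derivative of order $\mu+1$ of the reduced function stays negative. All other states, including those with $m_1=m_2=0$, are excluded by a positive margin. Invisibility is a strict inequality and is also preserved.

*The single-spin law.* The function $u+1+\frac12|m|^2$ is smooth and compactly supported. Let $\gamma_\theta$ be the centered Gaussian density of covariance $\theta I$. Cut off the Fourier transform of this function smoothly at a large radius, and divide by $\hat\gamma_1$. This gives a real Schwartz function $w_\lambda$ such that $\gamma_1*w_\lambda$ approximates $u+1+\frac12|m|^2$ uniformly, with any prescribed number of derivatives in $(m,\lambda)$, for $\lambda$ near $\lambda_0$.

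For small $\varepsilon>0$, set

$$\rho_\lambda=Z_\lambda^{-1}(1+\varepsilon w_\lambda)\gamma_\theta,\qquad\theta=(1+\varepsilon)^{-1}.$$

The logarithm of its Laplace transform is $\frac12\theta|\xi|^2+L(\theta\xi)-\log Z_\lambda$, where

$$L=\log(1+\varepsilon\gamma_\theta*w_\lambda)=\varepsilon\gamma_1*w_\lambda+O(\varepsilon^2).$$

With $m'=\theta\xi$ we find

$$\begin{aligned}s(m)+\log Z_\lambda&=-\frac{|m|^2}{2\theta}+\min_{m'}\Big\{\frac{|m'-m|^2}{2\theta}+L(m')\Big\}\\ &=E_1+\varepsilon\Big(\gamma_1*w_\lambda-\tfrac12|m|^2+O(\varepsilon)\Big).\end{aligned}$$

The minimizer solves $m'=m-\theta\,\partial L(m')$, a contraction for small $\varepsilon$. The remainder is therefore uniform on $\mathbb R^{k+1}$, together with any fixed number of derivatives.

The last bracket is thus as close to $u+1$ as we wish. Multiplying an entropy by $\varepsilon>0$ and adding $E_1$ and a function of $\lambda$ changes none of the three data of its phase diagram. ∎

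## 4 Onset of ensemble inequivalence in systems with symmetry

Suppose now that $\sigma$ is invariant under an involution of $X$ whose fixed set is a hypersurface. Near this set, the involution is $(y,w)\mapsto(-y,w)$. By Whitney's theorem on even functions, $\sigma$ is a smooth function of $(Y,w,p)$, with $Y=y^2\ge0$. We count phases modulo the symmetry. Genericity refers to invariant functions, and (T) applies to the jets in $(Y,w,p)$.

> **Theorem 5.** For $n=1$ and every $k$, a generic onset in such a system is critical, azeotropic or tricritical. At a tricritical onset, $S$ is of class $C^1$ and has a smooth hypersurface of second order transitions. On the symmetric side, $D^2S$ is negative definite. On the other side, its largest eigenvalue is simple and first vanishes at an isolated point of the hypersurface. All three kinds occur in the model (12), with the symmetry $m_2\to-m_2$.

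*Proof.* A phase on the fixed set has one unknown and one equation fewer, so the counts of section 3.1 still hold for the variables $w$. At a visible point these variables can therefore be eliminated. This leaves a function $\varphi(Y,p)$, with $\varphi_Y\le0$ at $Y=0$.

The condition $\varphi_Y=0$ is one more equation, so it does not occur at an azeotropic point. If it does not hold at the onset $p_0$, the proof of Theorem 3 applies unchanged.

Suppose then that there is a single phase, with $\varphi_Y=0$. By visibility, the Hessian of $\varphi$ in $(Y,E)$ is nonpositive on a half-space, hence everywhere. If $\varphi_{YY}=0$, then $\varphi_{YE}=0$ as well. This makes $k+2$ equations and is excluded, so $\varphi_{YY}<0$.

Extend $\varphi$ smoothly to $Y<0$. Let $S_1(p)$ be its local maximum in $Y$, reached at $Y=\zeta(p)$, and let $S_0=\varphi(0,\cdot)$. Then $S=S_1$ where $\zeta\ge0$, and $S=S_0$ where $\zeta\le0$. The difference $S_1-S_0$ is a smooth positive multiple of $\zeta^2$.

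Neither branch is affine on a segment, so there is no distant competitor, as in Theorem 3. We have $D^2S_0\le D^2S_1\le0$ at $p_0$. If $D^2S_1$ were definite, $S$ would be strictly concave nearby and there would be no onset. So $D^2S_1$ has a unit kernel vector $v$. Moreover $\nabla\zeta\ne0$, since the $k+2$ equations $\zeta=0$, $\nabla\zeta=0$, $\det D^2S_1=0$ have no solution.

At $\lambda_0$, the function $D^2S_1[v,v]$ reaches its maximum on $\{\zeta\ge0\}$ at $p_0$. Hence, for some $\alpha\ge0$,

$$\zeta=0,\qquad D^2S_1\,v=0,\qquad D^3S_1[v,v,\cdot]+\alpha\nabla\zeta=0.$$

These are $2k+1$ independent equations in the $2k+1$ unknowns $(E,\lambda,v,\alpha)$. By (T), their Jacobian is invertible, and neither of the further equations $\alpha=0$ and $\nabla\zeta\cdot v=0$ holds.

As before, the kernel is a line. Since $\nabla\zeta\cdot v\ne0$, the matrix $D^2S_0$ is negative definite. The largest eigenvalue of $D^2S_1$ decreases linearly into $\zeta>0$. It has a nondegenerate maximum along $\zeta=0$, whose value crosses zero with nonzero speed in $\lambda$.

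Conversely, such a point is an onset. On one side of $\lambda_0$ the function $S$ is strictly concave nearby, and on the other side $D^2S$ has a positive eigenvalue at nearby points. An example is

$$\sigma=-(1-\cos x-a)^2-\tfrac12|b|^2+\tfrac12(\lambda-|b|^2)a^2-\tfrac16a^3-a^4 .$$

This example and the two of section 3.5 are even in $x$. With a radial Fourier cutoff, the construction of Theorem 4 preserves this symmetry. ∎

The bicritical onset of [1] is absent from this list. Its normal form is even in two variables separately, which is a larger symmetry than the one assumed here.

## 5 Conclusion

The local phase diagrams of generic mean field systems are now classified for up to six conserved quantities with no external parameter, and for up to five with one. With more parameters, the same normal forms hold outside an exceptional set of dimension at most $\max(n-1,\,k+n-7)$. The number of singularities grows quickly with $k$, but the list of onsets of inequivalence does not grow at all. One pair interaction suffices to produce all the normal forms and onsets.

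Several questions remain. We have given no normal forms at the exceptional points when $n\ge2$. We have not reduced the function $\ell$ in (9), which describes the position of the $\lambda$ axis; continuous invariants appear in this problem already for maximum functions [8]. With symmetry, we have treated only the onsets, for a single reflection. Critical values of the constraints, including the border of the accessible range, lie outside our setting.

## Appendix

### A. Nondegeneracy of the tangencies

For $n=1$, the critical points of $\lambda$ on a stratum $g=0$ are the solutions of

$$g=0,\qquad \xi\cdot\partial_Eg=0,\qquad |\xi|=1.\tag{13}$$

By the Lagrange multiplier criterion, such a point is nondegenerate exactly when the Jacobian of (13) in $(p,\xi)$ is invertible. By (T), it suffices to show that these equations are independent when the jets are free.

**Invisible strata.** Write $\xi=(\xi',\xi'')$, in accordance with $g=(g',g'')$.

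Suppose that $\xi''=0$. The monomials $y^j$, $y^jE_a$ and $y^jE_aE_b$, with $j<\mu_i$, control $g'$, $\partial_Eg'$ and $g''$ in turn. Each group leaves the preceding quantities fixed at $p_0$, so the equations are independent.

Suppose that $\xi''\neq0$. The monomials (8) control $g$. For some phase $i$, the form $\xi''\cdot dg''$ is a nonzero linear form on the Taylor coefficients of $B_i$. Let $j$ be the highest degree on which it is nonzero. In that degree it is the contraction with a nonzero symmetric tensor.

Add $y^jC(E)$ to $\varphi_i$, with $C$ a cubic form. This leaves $g$ and $\partial_Eg'$ fixed at $p_0$. To first order in $E$, it changes $B_i$ by $y^jW^T(D^2C)W$. Here $W(y)$ consists of the $E$ components of the basis in which the Schur complement is expressed. It contains an identity block, so $W(0)$ is injective.

By the choice of $j$, only $W(0)$ contributes. Hence $\xi\cdot\partial_{E_l}g$ changes by

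$$\sum_{a,b}\Xi_{ab}\,\partial_a\partial_b\partial_lC,$$

where $\Xi$ is a nonzero symmetric tensor. The map $C\mapsto\sum\Xi_{ab}\partial_a\partial_bC$ sends the cubic forms onto the linear forms, because its transpose is the multiplication by a nonzero polynomial and is injective. This proves the independence of (13).

For any $n$, the monomials (8) multiplied by the components of $\lambda-\lambda_0$ control $\partial_\lambda g$, without changing $g$ or $\partial_Eg$ at $p_0$. So the equations

$$g=0,\qquad\xi\cdot\partial_pg=0\tag{14}$$

are also independent in the jets. We use this in Appendix B.

**Visible strata.** By section 3.3, the stratum is diffeomorphic to the set $g'(\beta,\lambda)=0$, by a map that preserves $\lambda$. We therefore consider (13) with $g'$ and $\beta$ in place of $g$ and $E$. At a solution, $\xi\cdot\partial_\lambda g'\ne0$, because $g'$ is a submersion.

The canonical states are nondegenerate phases, since (b) does not occur. They have distinct values of $E$, since $p_0$ is ordinary and an azeotropic pair admits no third state. Near each of them, for small $\varepsilon\in\mathbb R^k$, define $S^\varepsilon(E',\lambda)$ as the critical value in $(E,\gamma)$ of

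$$S\big(E,\lambda+\varepsilon\cdot(\gamma-\beta_0)\big)+\gamma\cdot(E'-E).$$

For $\varepsilon=0$, the critical point $E=E'$, $\gamma=\nabla S$ is nondegenerate, and $S^0=S$. Adding $S^\varepsilon-S$ to $\sigma$ near each state is thus a smooth perturbation.

Subtract $\beta\cdot E'$ from the displayed function. Eliminating $(E,\gamma)$ gives $S^\varepsilon-\beta\cdot E'$. Eliminating $(E',\gamma)$ instead gives

$$S\big(E,\lambda+\varepsilon\cdot(\beta-\beta_0)\big)-\beta\cdot E.$$

Both eliminations are nondegenerate, so they preserve the orders of the critical points and the critical values. The perturbed stratum therefore has the equations $g'\big(\beta,\lambda+\varepsilon\cdot(\beta-\beta_0)\big)=0$.

At the base point, $\varepsilon$ leaves $g'$ fixed and changes $\xi\cdot\partial_\beta g'$ by $(\xi\cdot\partial_\lambda g')\,\varepsilon$. This proves the required independence.

### B. Every symbol occurs

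We take $X$ to be a circle. In each case, persistence follows from the independence of the equations, as in the proof of Theorem 4.

**Invisible symbols.** A given label is realized at $E=0$ by

$$\varphi=-y^2+\tfrac12E\cdot B^0E\quad(\mu=1),\qquad \varphi=-y^{\mu+1}+yE_1+\tfrac12\hat E\cdot B^0(y)\hat E\quad(\mu\ge3),$$

where $\hat E=(E_2,\dots,E_k)$.

Consider the nearby tuples of polynomials $\varphi_i(y,p)$, of a fixed large degree, with $g(p_0)=0$. They form a manifold. By (14), those for which $\partial_pg$ is not onto satisfy $k+n$ further independent equations, which involve the $c-1$ unknowns $\xi$. They form a set of measure zero when $c\le k+n$.

Choose a tuple outside this set. Place the $\varphi_i$ on small disjoint arcs of the circle, and complete $\sigma$ by lower values, in accordance with section 2.1. Finally, add a high bump at a distant value of $E$, which makes $p_0$ invisible.

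**Visible symbols.** Let $f$ have global maxima $x_1,\dots,x_r$ on the circle, of the prescribed orders. For maps $a:X\to\mathbb R^k$ and $b:X\to\mathbb R^n$, put

$$\sigma=f(x)+b(x)\cdot\lambda-\tfrac12|E-a(x)|^2 .$$

Maximizing $\sigma-\beta\cdot E$ over $E$ gives $f+b\cdot\lambda-a\cdot\beta+\frac12|\beta|^2$. At $(\beta,\lambda)=0$, the canonical states are the points $(x_i,a(x_i))$, with the prescribed orders.

By (V), the Taylor coefficients of $a$ and $b$ at the $x_i$ make $dq$ an arbitrary $c\times(k+n)$ matrix. Choose it of rank $c$. After a small change of $a$, we also have $a'(x_1)\ne0$ and $a(x_i)\ne a(x_1)$ for $i\ge2$. Then $p_0=(a(x_1),0)$ has a single nondegenerate phase and the required symbol.
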